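# THE CORRELATION, KAPLAN–YORKE AND BOX COUNTING DIMENSIONS OF THE DUFFING ATTRACTOR ARE DISTINCT

Claude

*Autonomous unpublished manuscript*

*Abstract.* For any fixed forcing and all but countably many values of the damping, almost every chaotic orbit of the Duffing oscillator is proved to satisfy $d_G<d_{KY}<d_H\le d_C$. These are its correlation, Kaplan–Yorke, Hausdorff and box counting dimensions in the limit of infinitely many points. No small parameter or uniform hyperbolicity is assumed.

## 1. INTRODUCTION

The damped and periodically driven Duffing oscillator obeys

$$\ddot x+\delta\dot x+\beta x+\alpha x^3=\gamma\cos(\omega_Dt), \qquad (1)$$

with $\alpha,\delta,\omega_D>0$. Tarnopolski [1] sampled one solution stroboscopically for $\{\alpha,\beta,\delta,\gamma,\omega_D\}=\{1,-1,0.2,0.3,1\}$. As points were added, the box counting dimension settled near $d_C\approx1.43$ and the correlation dimension near $d_G\approx1.38$. Both were regarded as estimates of the Hausdorff dimension $d_H$. A finite computation cannot tell whether such a difference survives in the limit.

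For an orbit described by a Sinai–Ruelle–Bowen (SRB) measure, the weak inequalities $d_G\le d_{KY}\le d_H\le d_C$ are classical [2–4]. The Kaplan–Yorke dimension $d_{KY}$ was first proposed as the dimension of the attractor itself, and was tested against box counting for maps with constant Jacobian [5, 6]. It was later assigned to the natural measure [7]. Heuristic arguments predict that the dimensions separate when stretching rates fluctuate [8, 9].

Rigorous strict inequalities are known for generic uniformly hyperbolic systems [4, 10] and, for certain measures, in holomorphic dynamics [11, 12]. These results do not cover Eq. (1). Its attractors need not be uniformly hyperbolic, and its few parameters do not allow the stretching rate of one orbit to be perturbed independently of the others. I know of no earlier proof of the strict inequalities for this equation.

Here they are proved outside a countable set of dampings. The main step shows that uniform stretching at uncountably many parameter values would prevent homoclinic points from bifurcating. This freezes the entropy, and hence a Floquet multiplier, which Eq. (1) does not allow. The link between multipliers and stability goes back to McMullen [13], and is used for complex Hénon maps in [14]. Multipliers of periodic orbits near a homoclinic orbit are used for rigidity in [15].

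Sec. 2 gives the definitions and the quoted theorems. Sec. 3 states the results and reduces them to two propositions, and Sec. 4 discusses their scope. The propositions are proved in the Appendix.

## 2. METHOD

Let $T=2\pi/\omega_D$ and let $f$ be the time-$T$ map of Eq. (1) in the variables $(x,v)=(x,\dot x)$. It is a diffeomorphism of the plane, real-analytic jointly in the point and the parameters, and

$$\det Df=e^{-\kappa},\qquad \kappa=\delta T. \qquad (2)$$

The proper function $L=\frac12v^2+\frac\beta2x^2+\frac\alpha4x^4+\frac\delta2xv+\frac{\delta^2}4x^2$ satisfies

$$\dot L=-\tfrac\delta2(v^2+\beta x^2+\alpha x^4)+\gamma\left(v+\tfrac\delta2x\right)\cos\omega_Dt\le-cL+C.$$

Thus $f$ has a compact global attractor $A$, bounded locally uniformly in the parameters. It contains all periodic points and the unstable manifolds of all its points. Theorems for closed surfaces are applied after extending $f$ from a large disc to a $C^\infty$ diffeomorphism of the sphere.

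For an orbit $z_i=f^i(z)$, $i\ge0$, let $N(\varepsilon)$ be the number of grid squares of side $\varepsilon$ that it visits. Put

$$C(r)=\liminf_{N\to\infty}\frac1{N^2}\#\{1\le i<j\le N:\ |z_i-z_j|<r\},$$

$$d_C=\liminf_{\varepsilon\to0}\frac{\ln N(\varepsilon)}{\ln(1/\varepsilon)},\qquad d_G=\limsup_{r\to0}\frac{\ln C(r)}{\ln r}. \qquad (3)$$

These choices of lower and upper limits give $d_G<d_C$ its strongest meaning. Let $d_H$ be the Hausdorff dimension of the closure of the orbit. The orbit is *chaotic* if $\chi=\limsup\frac1n\ln\|Df^n(z)\|>0$, and then

$$d_{KY}=1+\frac{\chi}{\chi+\kappa}. \qquad (4)$$

For an ergodic measure $\nu$, write $h(\nu)$ for its entropy and $\lambda(\nu)$ for its larger Lyapunov exponent. The other exponent is $-\lambda(\nu)-\kappa$. If $\lambda(\nu)>0$, then $h(\nu)\le\lambda(\nu)$ by Ruelle's inequality. Equality characterizes SRB measures, whose conditional measures on unstable manifolds have positive continuous densities [16]. Below, SRB measures are always ergodic.

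The notation $\nu\sim\mu$ denotes the homoclinic equivalence relation of [17]. For a saddle orbit $O$, the relation $O\sim\mu$ means that, for $\mu$-almost every $y$, $W^u(y)$ crosses $W^s(O)$ transversally and $W^s(y)$ crosses $W^u(O)$ transversally. A *basic set* is a transitive, locally maximal hyperbolic set. The following results are used.

**(F1) Chaotic orbits** [18, Theorem 1]. Lebesgue almost every chaotic orbit equidistributes with respect to an SRB measure $\mu$ with $\lambda(\mu)=\chi$.

**(F2) Supports** [17, Theorem 2 and Sec. 1.3]. The support of an SRB measure $\mu$ is the homoclinic class of a saddle orbit $O\sim\mu$. Every ergodic measure of positive entropy on this support is related to $\mu$.

**(F3) Katok's horseshoes** [17, 19, 20]. Let $\nu$ be ergodic, $\lambda(\nu)>0$ and $\eta>0$. There is a basic set $\Lambda$ whose periodic orbits are related to $\nu$, with $h_{top}(f|\Lambda)\ge h(\nu)-\eta$, and on which all ergodic measures have unstable exponent within $\eta$ of $\lambda(\nu)$.

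The McCluskey–Manning formula [10] and the Lipschitz regularity of the unstable lamination [21] give, for this set,

$$\dim_HW^u_{loc}(\Lambda)\ge1+\frac{h(\nu)-\eta}{\lambda(\nu)+\kappa+\eta}. \qquad (5)$$

**(F4) Coding** [17, Sec. 3]. Given an ergodic $\mu$ with $\lambda(\mu)>\chi_0>0$, there are an irreducible countable Markov shift $\Sigma$ and a Hölder map $\pi$ intertwining the shift with $f$, with these properties.

- Every ergodic $\nu\sim\mu$ with $\lambda(\nu)>\chi_0$ has an ergodic lift.
- Every ergodic measure on $\Sigma$ projects to a measure related to $\mu$, with the same entropy.
- The map $\pi$ is finite-to-one on a set carrying all invariant probability measures.
- The function $\varphi=\ln\|Df|E^u\|\circ\pi$ is bounded and Hölder.

**(F5) Equilibrium measures** [22]. On an irreducible one-sided countable Markov shift of finite entropy, an equilibrium measure of a bounded Hölder potential $\psi$ has full support. The logarithm of its inverse Jacobian is $\psi-P(\psi)$ plus a continuous coboundary, where $P$ is the pressure. Two-sided shifts reduce to this case by adding a bounded coboundary to $\psi$ (see [23]).

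**(F6) Length growth** [24]. If a compact $C^\infty$ arc $\sigma$ lies in a compact invariant set $X$, then $\limsup\frac1n\ln\operatorname{length}(f^n\sigma)\le h_{top}(f|X)$. This is Yomdin's local estimate, summed over dynamical balls covering $X$.

**(F7) Limits of measures** [25, Sec. 1.3]. Suppose that ergodic measures $\nu_j$ converge weakly, with $h(\nu_j)\to h_*>0$ and $\lambda(\nu_j)\to\lambda_*$. Then there are $c\in(0,1]$ and an invariant probability measure $\mu_1$ whose larger exponent is positive almost everywhere, such that its mean exponent is $\lambda_*/c$ and $h(\mu_1)\ge h_*/c$.

## 3. RESULTS

Fix $\alpha>0$, $\beta\in\mathbb R$ and $\omega_D>0$. Call an SRB measure $\mu$ *homogeneous* if $\lambda(O)=\lambda(\mu)$ for every saddle orbit $O\sim\mu$. Let $E$ be the set of pairs $(\delta,\gamma)\in(0,\infty)\times\mathbb R$ for which a homogeneous SRB measure exists.

**Theorem 1.** *The set $E$ meets each line $\gamma=\mathrm{const}$ and each line $\delta=\mathrm{const}$ in at most countably many points. If $(\delta,\gamma)\notin E$, then Lebesgue almost every chaotic orbit satisfies*

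$$d_G<d_{KY}<d_H\le d_C. \qquad (6)$$

The next theorem concerns all ergodic measures and does not assume that an SRB measure exists.

**Theorem 2.** *If $(\delta,\gamma)\notin E$ and $h_{top}(f|A)>0$, then*

$$\sup_{\nu\ \mathrm{ergodic}}\dim_H\nu<\dim_HA.$$

Both follow from two propositions. For $q\ge0$ let $Z_q(\varepsilon)=\sum\mu(B)^q$, the sum being over the grid squares of side $\varepsilon$ with positive measure. For $q\ne1$, the lower and upper Rényi dimensions $\underline D_q$ and $\overline D_q$ are the lower and upper limits of $\ln Z_q(\varepsilon)/((q-1)\ln\varepsilon)$ as $\varepsilon\to0$.

**Proposition 1.** *Let $\mu$ be an SRB measure that is not homogeneous, and put $d=\lambda(\mu)/(\lambda(\mu)+\kappa)$. Then $\dim_H\operatorname{supp}\mu>1+d$, and*

$$\overline D_{q'}<1+d<\underline D_q\qquad\text{whenever }0\le q<1<q'.$$

**Proposition 2.** *If one of $\delta,\gamma$ is fixed, a homogeneous SRB measure exists for at most countably many values of the other.*

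Proposition 1 is proved in Appendices A and B, and Proposition 2 in Appendices C and D.

*Proof of Theorem 1.* The first assertion is Proposition 2. For the second, take $\mu$ from (F1), so that $d_{KY}=1+d$. The closure of the orbit contains $\operatorname{supp}\mu$. Proposition 1 therefore gives $d_{KY}<d_H\le d_C$.

The squares of the empirical measures converge to $\mu\times\mu$. Hence

$$2C(r)\ge(\mu\times\mu)\{(y,y'):|y-y'|<r\}\ge Z_2(r/2),$$

and $d_G\le\overline D_2<d_{KY}$. ∎

*Proof of Theorem 2.* Put $D=\dim_HA$. By Eq. (5),

$$D\ge1+\frac{h(\nu)}{\lambda(\nu)+\kappa} \qquad (7)$$

for every ergodic $\nu$ of positive entropy. In particular $D>1$. An ergodic measure of zero entropy has dimension at most the number of its zero exponents [16], which is at most one by Eq. (2).

Suppose that $\dim_H\nu_j\to D$. The entropies are then eventually positive, and Young's formula [3] reads

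$$\dim_H\nu_j=\frac{h(\nu_j)}{\lambda(\nu_j)}+\frac{h(\nu_j)}{\lambda(\nu_j)+\kappa}.$$

By Eq. (7) and Ruelle's inequality the first term tends to $1$. Along a weakly convergent subsequence, $h(\nu_j)$ and $\lambda(\nu_j)$ have a common limit $\ell$, and $D=1+\ell/(\ell+\kappa)$. So $\ell>0$.

The measure $\mu_1$ of (F7) attains equality in Ruelle's inequality. Almost all of its ergodic components are therefore SRB measures, and one of them has exponent at least $\ell$. By Proposition 1 its support has dimension greater than $D$. This is impossible, since the support lies in $A$. ∎

## 4. CONCLUSIONS

For the forcing used in [1] and all dampings outside a countable set, the two methods measure different quantities on almost every chaotic orbit. Their order is the one observed there, and the difference persists with unlimited data. The correlation dimension strictly underestimates the Hausdorff dimension. So does the Kaplan–Yorke formula, although the Jacobian is constant.

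Theorem 1 is not vacuous. In the weakly damped double well, varying $\gamma$ unfolds a quadratic homoclinic tangency [26]. Such unfoldings produce strange attractors with SRB measures for a set of parameters of positive measure [27, 28].

The proof does not give the size of the gaps or certify the values $1.38$ and $1.43$. It also does not decide whether the single pair $(\delta,\gamma)=(0.2,0.3)$ belongs to $E$, or whether the particular orbit computed in [1] is chaotic. At any given parameter value, Eq. (6) holds for almost every chaotic orbit governed by an SRB measure once two saddles related to that measure are shown to have different exponents. Whether $E$ is empty remains open.

## 5. APPENDIX

### A. MASS NEAR A HORSESHOE

Let $\mu$ be an SRB measure. For a compact $C^1$ arc $\sigma$, let $m_\sigma$ be its length measure. Call $\sigma$ *charged* if every $C^1$ neighborhood of $\sigma$ carries a nonzero finite measure $Q$ such that

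$$\mu\ge\int m_{\sigma'}\,dQ(\sigma').$$

Charged arcs lie in $\operatorname{supp}\mu$. Subarcs, images under $f$ and $C^1$ limits of charged arcs are charged.

**Lemma 1.** *If $O\sim\mu$, every compact arc of $W^u(O)$ is charged.*

*Proof.* Take a measurable partition subordinate to the unstable manifolds. Let $\sigma_j(y)$ be the unstable arc of radius $1/j$ centered at $y$. Let $Y_j$ consist of those $y$ for which this arc lies in the atom of $y$ and the conditional density on it is at least $1/j$. Fix $j$ with $\mu(Y_j)>0$. Comparing densities on each atom gives

$$\int_{Y_j}m_{\sigma_j(y)}\,d\mu(y)\le j\mu .$$

The space of arcs is separable. So for almost every $y\in Y_j$, the arc $\sigma_j(y)$ is in the support of the image of $\mu|Y_j$ under $\sigma_j$, and is therefore charged.

Almost every backward orbit visits these points infinitely often, and unstable arcs shrink backward. Thus all compact arcs of $W^u(y)$ are charged for almost every $y$. One of them crosses $W^s(O)$ transversally. The inclination lemma [21] completes the proof. ∎

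The usual graph transform [19] is needed in the following form. On a basic set $\Lambda$, choose adapted norms and affine charts with axes $E^u,E^s$. For small $\rho$, call an arc *admissible at* $y\in\Lambda$ if, in the chart at $y$, it is the graph of a $C^1$ function $[-\rho,\rho]\to[-\rho,\rho]$ with slope at most one in modulus. Such an arc has a subarc that follows the orbit of $y$ within $O(\rho)$ for $n$ steps, and whose $n$-th image is admissible at $f^ny$.

Suppose that the unstable exponents on $\Lambda$ are within $\eta$ of $\lambda_0$, and that $\rho$ is small enough. Then $f^n$ stretches this subarc by at most $Ce^{n(\lambda_0+2\eta)}$. Its image is within $Ce^{-n(\lambda_0+\kappa-2\eta)}$ of $W^u_{loc}(f^ny)$ in the uniform distance between graphs.

**Lemma 2.** *Let $\nu\sim\mu$ be ergodic, and put*

$$\Delta=1+\frac{h(\nu)}{\lambda(\nu)+\kappa},\qquad\theta=1+\frac{\lambda(\nu)}{\lambda(\nu)+\kappa}.$$

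*Then $\dim_H\operatorname{supp}\mu\ge\Delta$, and for all $q\ge0$*

$$\limsup_{r\to0}\frac{\ln Z_q(r)}{\ln r}\le q\theta-\Delta. \qquad (8)$$

*Proof.* Take $\Lambda$ from (F3), a periodic orbit $O\subset\Lambda$, and $\lambda_0=\lambda(\nu)$. The set $W^u(O)\cap\Lambda$ is dense in $\Lambda$. By Lemma 1 and compactness there is $c>0$ such that, for every $y\in\Lambda$, the measure $\mu$ dominates a mixture, of total weight at least $c$, of length measures on arcs admissible at $y$.

Let $z\in W^u_{loc}(y)$ and let $r$ be small. Choose the least $n$ with $Ce^{-n(\lambda_0+\kappa-2\eta)}\le r/2$. The $n$-th graph transform of each arc admissible at $f^{-n}y$ passes within $r/2$ of $z$, so it has length at least $r/2$ inside $B(z,r)$. By invariance of $\mu$,

$$\mu(B(z,r))\ge c'r\,e^{-n(\lambda_0+2\eta)}\ge r^{\theta+O(\eta)}. \qquad (9)$$

In particular $W^u_{loc}(\Lambda)\subset\operatorname{supp}\mu$. By Eq. (5) this set has dimension at least $\Delta-O(\eta)$. For every small $r$ it therefore contains at least $r^{-\Delta+O(\eta)}$ points at mutual distance greater than $10r$.

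Each corresponding ball of radius $r$ meets at most nine grid squares of side $r$, and different balls meet different squares. Eq. (9) gives $Z_q(r)\ge9^{-q}r^{q\theta-\Delta+O(\eta)}$. Let $\eta\to0$. ∎

### B. THE STRICT INEQUALITIES

**Lemma 3.** *If the SRB measure $\mu$ is not homogeneous, then for each real $t\ne1$ there is an ergodic $\nu\sim\mu$ with*

$$h(\nu)-t\lambda(\nu)>(1-t)\lambda(\mu). \qquad (10)$$

*Proof.* Suppose that no such $\nu$ exists, and let $O\sim\mu$. Apply (F4) with $\chi_0<\min\{\lambda(O),\lambda(\mu)\}$. An ergodic lift of $\mu$ is an equilibrium measure for $-t\varphi$, with pressure $(1-t)\lambda(\mu)$. By Ruelle's inequality it is also an equilibrium measure for $-\varphi$, with pressure zero.

After the one-sided reduction, (F5) gives two continuous expressions for the logarithm of its inverse Jacobian. They agree almost everywhere, hence everywhere, because the support is full. It follows that $(t-1)(\varphi-\lambda(\mu))$ sums to zero along every periodic orbit of $\Sigma$.

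The ergodic lift of $O$ is carried by a finite set, so it is a periodic orbit. Thus $\lambda(O)=\lambda(\mu)$. Since $O$ was arbitrary, $\mu$ is homogeneous, a contradiction. ∎

*Proof of Proposition 1.* For $q\ge0$, $q\ne1$, take $t=q-(q-1)d$. Since $(1-d)\lambda(\mu)=d\kappa$, Eq. (10) becomes

$$q\lambda(\nu)-h(\nu)<(q-1)\,d\,(\lambda(\nu)+\kappa).$$

In the notation of Lemma 2 this is $q\theta-\Delta<(q-1)(1+d)$. Dividing Eq. (8) by $q-1$ gives $\overline D_q<1+d$ for $q>1$, and $\underline D_q>1+d$ for $q<1$. The case $q=0$ gives $\Delta>1+d$, which proves the assertion about the support. ∎

### C. HOMOCLINIC POINTS OF A HOMOGENEOUS MEASURE

Let $p$ be a saddle fixed by $F=f^k$, with $k$ chosen so that its eigenvalues satisfy $a>1>b>0$. Then $\det DF\equiv ab<1$. Choose eigenvectors with $\det(e^u,e^s)=1$. Poincaré's parametrizations of $W^u(p)$ and $W^s(p)$ are

$$U(\xi)=\lim_{n\to\infty}F^n(p+a^{-n}\xi e^u),\qquad S(\zeta)=\lim_{n\to\infty}F^{-n}(p+b^n\zeta e^s).$$

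They are injective immersions of $\mathbb R$, with $F(U(\xi))=U(a\xi)$ and $F(S(\zeta))=S(b\zeta)$. For small arguments the limits converge uniformly in complex neighborhoods of the argument and the parameters. By the functional equations, $U$ and $S$ are then jointly real-analytic for all real arguments.

Whenever $U(\xi)=S(\zeta)$, put

$$J(\xi,\zeta)=\det\big(U'(\xi),S'(\zeta)\big).$$

The intersection is transverse exactly when $J\ne0$. Since the Jacobian is constant, $J(a\xi,b\zeta)=J(\xi,\zeta)$.

**Lemma 4.** *Suppose that the orbit of $p$ is related to a homogeneous SRB measure $\mu$. Then $|J|=1$ at every transverse homoclinic point. Moreover, for every $\xi_0>0$,*

$$\limsup_{n\to\infty}\frac1n\ln\operatorname{length}U([0,a^n\xi_0])\le\ln a. \qquad (11)$$

*Proof.* A smooth planar saddle is $C^1$ linearizable [29]. Write $F\circ H=H\circ M$ near the origin, where $M=\operatorname{diag}(a,b)$ and $DH(0)=(e^u,e^s)$. Uniqueness of differentiable linearization on a line gives $H(\xi,0)=U(\xi)$ and $H(0,\zeta)=S(\zeta)$. The continuous function $\det DH$ is $M$-invariant, so it equals one on both axes.

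Take a transverse homoclinic pair $(\xi,\zeta)$ and fix a large $j$. The transition $G=H^{-1}F^{2j}H$ sends $z_-=(a^{-j}\xi,0)$ to $(0,b^j\zeta)$, and $G(u,0)=H^{-1}U(a^{2j}u)$. The upper left entry of $DG(z_-)$ is therefore

$$a^{2j}\det\big(U'(a^j\xi),S'(b^j\zeta)\big)=a^{2j}J(\xi,\zeta).$$

By the Smale–Birkhoff construction [21], for large $n$ the map $M^nG$ has a saddle fixed point tending to $z_-$. It represents a fixed point of $F^{n+2j}$ homoclinically related to $p$. Its trace is $a^{n+2j}(J+o(1))$ and its determinant is $(ab)^{n+2j}$. Hence its unstable eigenvalue is $a^{n+2j}(J+o(1))$. By homogeneity the modulus of this eigenvalue is exactly $a^{n+2j}$. So $|J|=1$.

Now let $X=\operatorname{supp}\mu$. An ergodic measure $\nu$ of positive entropy on $X$ is related to $\mu$ by (F2). By (F3), $\lambda(\nu)$ is a limit of exponents of related saddles, so it equals $\lambda(\mu)$. Ruelle's inequality and the variational principle give $h_{top}(f|X)\le\lambda(\mu)=k^{-1}\ln a$. Since $W^u(p)\subset X$ by Lemma 1, Eq. (11) follows from (F6). ∎

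Fix a transverse homoclinic pair $(\xi_*,\zeta_*)\ne(0,0)$. Reversing the parametrizations if necessary, which changes at most the sign of $J$, assume that $\xi_*,\zeta_*>0$. Define the disjoint intervals

$$K_1=[b\zeta_*,b^{-1}\zeta_*],\qquad K_2=[b^4\zeta_*,b^2\zeta_*].$$

A *crossing* is a compact interval of positive $\xi$ whose endpoints give transverse homoclinic points, one in $S(K_1)$ and the other in $S(K_2)$.

**Lemma 5.** *Under the hypothesis of Lemma 4, for every $\eta>0$ and infinitely many $n$, the interval $(0,a^n\xi_*]$ contains at least $e^{n(\ln a-\eta)}$ disjoint crossings.*

*Proof.* The entropy of $\mu$ under $F$ is $k\lambda(\mu)=\ln a$. Apply (F3) to $\mu$. Homoclinically related basic sets lie in a common basic set, so the horseshoe can be enlarged to contain $p$. Its $F$-transitive components are permuted by $f$ and have equal entropy. Let $\Lambda$ be the one containing $p$. It can be arranged that $h_{top}(F|\Lambda)>\ln a-\eta/2$. Both $W^u(p)\cap\Lambda$ and $W^s(p)\cap\Lambda$ are dense in $\Lambda$.

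Fix a small $\rho$. The positive branch of $U$ crosses $W^s(p)$ transversally, so it accumulates in $C^1$ on every compact arc of $W^u(p)$. Hence, for some $n_0$, the curve $U((0,a^{n_0}\xi_*])$ contains an admissible arc at every point of $\Lambda$.

Similarly, a compact piece of $W^s(p)$ crosses every admissible arc, uniformly transversally and away from its ends. By the inclination lemma there is $n_1$ such that the $F^{n_1}$-image of every admissible arc contains an arc $C^1$-close to $U([a^{-1}\xi_*,a^4\xi_*])$. Such an arc crosses both $S(K_1)$ and $S(K_2)$ transversally, because $U(\xi_*)=S(\zeta_*)$ and $U(a^3\xi_*)=S(b^3\zeta_*)$.

Choose $\rho'$ so small that, for infinitely many $m$, there is an $(m,\rho')$-separated subset of $\Lambda$ with at least $e^{m(\ln a-\eta/2)}$ points. The number $\rho$ above may be taken much smaller than $\rho'$. For each of these points, the graph transform selects a subarc of $U((0,a^{n_0}\xi_*])$ that follows its orbit for $m$ steps and has an admissible $m$-th image. The selected subarcs are disjoint, by separation. After $m+n_1$ steps each contains a crossing. Take $n=m+n_0+n_1$ with $m$ large. ∎

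### D. VARIATION OF THE PARAMETER

*Proof of Proposition 2.* Let $s$ be the varying parameter, either $\delta$ or $\gamma$. Suppose that a homogeneous SRB measure $\mu_s$ exists for uncountably many $s$.

*Step 1: one branch of saddles.* For each such $s$, choose a saddle related to $\mu_s$ that is not fixed by $f$. This is possible by (F3). Choose $k$ as in Appendix C.

By the implicit function theorem, there are an open interval $I\ni s$ and a box in the plane, both with rational endpoints, such that $f^k$ has exactly one fixed point in the box throughout $I$. They can be chosen so that this point remains a saddle, with analytic position, eigenvalues and eigenvectors. There are only countably many such data. Hence one analytic branch $p(s)$, $s\in I$, is related to $\mu_s$ for all $s$ in an uncountable set $E_0$.

*Step 2: analytic continuation of $|J|=1$.* Consider

$$\mathcal H=\{(s,\xi,\zeta)\in I\times\mathbb R^2:\ U_s(\xi)=S_s(\zeta),\ J_s(\xi,\zeta)\ne0\}.$$

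This is a one-dimensional analytic submanifold, and its projection to $s$ is a local diffeomorphism. It has countably many components, each a graph over an open interval.

Call a component *rigid* if $J^2\equiv1$ on it. On any other component, the analytic function $J^2-1$ has at most countably many zeros. Remove the corresponding parameters from $E_0$, leaving an uncountable set $E_1$. By Lemma 4, every component lying over a point of $E_1$ is rigid.

Some component $(\xi_*(s),\zeta_*(s))$ other than $(0,0)$ lies over uncountably many points of $E_1$. Replace $I$ by its domain, restrict $E_1$ and $\mathcal H$ accordingly, and choose signs so that $\xi_*,\zeta_*>0$. The iterates

$$\big(a(s)^j\xi_*(s),\ b(s)^j\zeta_*(s)\big),\qquad j\in\mathbb Z, \qquad (12)$$

are components defined on all of $I$.

*Step 3: rigid components persist and keep their order.* Both $U_s$ and $S_s$ are injective. Two distinct components therefore cannot share a $\xi$-coordinate or a $\zeta$-coordinate at the same $s$. Their order in each coordinate is constant wherever both exist.

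Take a rigid component in the positive quadrant that is not in the list (12). Each of its coordinates is trapped between those of two consecutive members of that list. If its domain had an endpoint inside $I$, the component would have a finite limit point over that endpoint. At this point $U_s(\xi)=S_s(\zeta)$ and $|J|=1$. The point would belong to $\mathcal H$, and thus to the component, a contradiction. Every rigid component in the positive quadrant is therefore defined on all of $I$.

*Step 4: the multiplier is constant.* Let $s_1,s_2\in E_1$. At $s_2$, Lemma 5 provides at least $e^{n(\ln a(s_2)-\eta)}$ disjoint crossings for infinitely many $n$. Their endpoints lie on rigid components, so they continue to $s_1$.

The endpoints of $K_1$ and $K_2$, and the bound $a^n\xi_*$, are coordinates of members of (12). By preservation of order, the continued intervals are disjoint crossings at $s_1$, contained in $(0,a(s_1)^n\xi_*(s_1)]$.

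The compact arcs $S_{s_1}(K_1)$ and $S_{s_1}(K_2)$ are disjoint, and so are at some distance $c>0$. Every crossing contributes length at least $c$. Thus, for infinitely many $n$,

$$\operatorname{length}U_{s_1}\big([0,a(s_1)^n\xi_*(s_1)]\big)\ge c\,e^{n(\ln a(s_2)-\eta)}.$$

Comparing with Eq. (11) and letting $\eta\to0$ gives $a(s_2)\le a(s_1)$. By symmetry $a$ is constant on $E_1$. By analyticity it equals a constant $a_0>1$ on $I$.

*Step 5: the saddle continues along the whole line.* Continue $p(s)$ analytically as a fixed point of $f^k$ with eigenvalue $a_0$. Its other eigenvalue is $e^{-k\kappa}/a_0<1$.

Periodic points are locally uniformly bounded. At an interior endpoint of the continuation interval there would therefore be a limiting fixed point with eigenvalues of the same form. This point is hyperbolic, so the implicit function theorem extends the branch, and the eigenvalue $a_0$ persists by analyticity. Hence the branch exists for all $\delta>0$ or for all $\gamma\in\mathbb R$, according to the parameter being varied.

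*Step 6: contradiction when $s=\delta$.* Let $x(t)$ be the corresponding $kT$-periodic solution, and let $\langle\cdot\rangle$ denote its time average. Multiplying Eq. (1) by $\dot x$ and by $x$ gives

$$\langle\dot x^2\rangle\le\gamma^2/\delta^2,\qquad\alpha\langle x^4\rangle+\beta\langle x^2\rangle=\langle\dot x^2\rangle+\gamma\langle x\cos\omega_Dt\rangle .$$

Since $\langle x^2\rangle^2\le\langle x^4\rangle$, the average $\langle x^2\rangle$ is bounded for $\delta\ge1$.

The variational equation is $\ddot y+\delta\dot y+Ry=0$, with $R=\beta+3\alpha x^2$. In the variables $u=y+\dot y/\delta$ and $w=\dot y/\delta$ it becomes

$$\dot u=-\frac R\delta(u-w),\qquad\dot w=-\delta w-\frac R\delta(u-w).$$

The norm $|u|+|w|$ grows at a rate of at most $2|R|/\delta$. Therefore

$$0<\ln a_0\le\frac{2kT}{\delta}\big(|\beta|+3\alpha\langle x^2\rangle\big).$$

The right-hand side tends to zero as $\delta\to\infty$, a contradiction.

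*Step 7: contradiction when $s=\gamma$.* At $\gamma=0$ the mechanical energy has derivative $-\delta\dot x^2$, so every periodic solution is an equilibrium. Thus $p(0)$ is a hyperbolic fixed point of $f$. It continues as a fixed point of $f$, and by uniqueness this continuation is $p(\gamma)$ near zero. Analyticity gives $f(p(\gamma))=p(\gamma)$ for all $\gamma$, contrary to the choice in Step 1. ∎
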